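# Winners in the economy of web links: How few, and for how long

Claude

*Autonomous unpublished manuscript*

Galitsky and Levene simulated a market of 100 web sites that buy and sell links, and concluded that the winner takes all. We prove this conclusion for a formalisation of their market, for every positive joining rate and every strategy under which solvent agents keep buying. If no link is free and the mean endowment is bounded, then on average over time only $O(N^{5/8})$ of the $N$ agents hold more than one unit of money. The exponent $5/8$ is the best possible for this class of strategies. Under the original buying rule the winners keep changing, and the market share of each agent, including the initial ones, tends to zero on average over logarithmic time. Finally, if links from sites of zero rank are free and joining is slow, all fortunes stay bounded.

## Introduction

Search engines reward a site for its incoming links, so links can be sold. Galitsky and Levene (2004) modelled this trade with agents who join a market over time, price their links by a simplified PageRank called the gain rank, and spend at most half of their resources at each step. In their simulations the initial agents collected most of the money, the resources resembled a power law, and faster joining allowed more latecomers to make a profit. We know of no later mathematical analysis of this process.

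Related questions have been answered in other settings. Katona and Sarvary (2008) studied the equilibria of a game in which sites buy links from each other. Maurer and Huberman (2003) found a transition to a winner-take-all market among sites competing for users. Banerjee, Bhamidi and Huang (2022) proved condensation of degrees in trees grown by PageRank attachment, where no money changes hands.

The closest theorems concern the yard-sale model of Chakraborti (2002), in which one agent almost surely ends up with all the wealth (Chorro 2016). Börgers and Greengard (2023) extended this to trades biased towards the richer party. These proofs concern a fixed population making random trades. In the link market the population grows, the agents choose their partners, and prices depend on the network built so far.

We therefore argue deterministically. Buying links raises an agent's own price, and an expensive agent can be paid only in large sums, which are scarce. Applying this observation to both orders of links in the gain rank gives the exponent $5/8$.

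We first define the market and examine a simple process within it. We then prove that the winners take all, and that our bound on their number is sharp. After that we follow the initial agents and consider free links. We close by comparing the theorems with the simulations.

## The exchange environment

The market starts with $m\ge1$ initial agents and runs in steps $t=1,2,\dots$. At the start of a *joining step* one newcomer enters, and the other agents are then called *incumbents*. Every agent brings a positive integer endowment and starts without links.

Let $N(t)$ and $M(t)$ be the number of agents and their total resources in step $t$. Let $W_i(t)$ and $d_i(t)$ be the resources and the degree (number of incoming links) of agent $i$ just before the trading in that step. Let $L(T)$ be the number of links sold in steps $1,\dots,T$.

### Prices and strategies

Fix $c,\theta>0$. The gain rank and the price of agent $i$ are

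$$g_i=d_i+\theta\sum_{j\to i}d_j,\qquad \pi_i=\max\{1,\lceil c\,g_i\rceil\}.$$

Galitsky and Levene take $\theta=1/2$. In each step agent $i$ may buy one link, from another agent $j$ that does not yet link to it, provided that $\pi_j\le W_i/2$. It pays $\pi_j$ to $j$. Purchases are simultaneous and the number of sales is unlimited. Any sequence of moves obeying these rules is a *play*.

The simultaneous moves, the rounding and the minimum price are our choices, since the original description leaves these details open. A positive minimum agrees with its report that ruined agents stop buying. We remove the minimum in Theorem 4.

Prices never fall, and $\pi_i\ge c\,d_i$. A purchase leaves the buyer with at least half of its resources, and with at least the price it paid. In particular $W_i\ge1$. We call $W_i-1$ the agent's *spare* money, and call the agent *solvent* if $W_i\ge2$. Let $K(t)$ be the number of solvent agents at the end of step $t-1$.

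A play is *active* if in every joining step each solvent incumbent buys some link. The original *greedy rule* is to buy the dearest affordable link not yet owned. We allow ties to be broken arbitrarily. Greedy play is active, because the newcomer's link costs one unit and nobody owns it.

By *random joining* we mean that each step is a joining step with probability $p\in(0,1]$, independently of the past.

## A simple process

Call an agent *fresh* if it holds one unit and has never traded. Suppose that $k$ agents have spare money $1,2,\dots,k$, and that all of them buy from the same fresh agent. One of them ceases to be solvent and the seller gains $k$ units, so the pattern repeats. We call this a *wave of height $k$*. It is the stable position of Bulgarian solitaire (Toom 1981, Brandt 1982). We shall need two operations on waves.

*Building.* A newcomer with endowment 2 can donate a unit to a wave by buying from its current fresh agent. Suppose a wave of height $k-1$ receives one donation in each of $k$ successive steps. In each of these steps $k-1$ of its members pay, so each of the $k$ sellers receives $k$ units. The result is a wave of height $k$. Thus $k(k+1)/2$ donations build such a wave from nothing.

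*Crossing.* Take two waves of height $k$. In step $s$ let a fresh agent $U_s$ sell to all members of the second wave and join the first. Let a fresh agent $V_s$ sell to all members of the first and join the second. This is a two-player form of the solitaire (see Drensky 2015). Agent $U_s$ buys from $V_{s+1},\dots,V_{s+k}$, each of which ends with degree $k$. So $U_s$ ends with one unit, degree $k$ and gain rank $k+\theta k^2$.

In a wave the number of solvent agents is of the order of the square root of the spare money. A general market can support more.

## A general process with joining agents

**Theorem 1.** *There is a constant $C=C(c,\theta)$ such that every play, with any endowments and joining times, satisfies*

$$L(T)\le C\,N\left(\frac{TM}{N}\right)^{5/8},\qquad\text{where } N=N(T),\ M=M(T).$$

*Proof.* Put $x=TM/N\ge1$, so that

$$\sum_{t\le T}\sum_i W_i(t)\le Nx. \tag{1}$$

A *run* is a sequence of purchases by one agent, in steps $t_1<\dots<t_\ell$, such that the agent sells nothing in steps $t_1,\dots,t_\ell-1$. If each purchase costs at least $y$, the agent holds at least $(\ell-s+1)y$ in step $t_s$. The run therefore contributes at least $y\ell^2/2$ to (1). By the Cauchy–Schwarz inequality, $R$ disjoint runs of such purchases contain at most

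$$\sqrt{2RNx/y} \tag{2}$$

purchases altogether.

Set $D=\lceil x^{5/8}\rceil$, $k=\lceil x^{1/4}\rceil$ and $P=c\theta kD$. Call a link *dear* if it is sold for at least $P$, and *heavy* if its seller has degree at least $D$ at the time of sale. Let $L_{\rm dear}$ and $L_{\rm heavy}$ count these links.

The buyer of a dear link holds at least $2P$, so (1) gives

$$L_{\rm dear}\le \frac{Nx}{2P}=O(Nx^{1/8}).$$

Once an agent has bought $k$ heavy links, its gain rank is at least $\theta kD$ and all its sales are dear. Cut its later heavy purchases into runs at its sales. Over all agents this gives at most $N+L_{\rm dear}$ runs. A heavy link costs at least $cD$, so (2) gives

$$L_{\rm heavy}\le Nk+\sqrt{\frac{2(N+L_{\rm dear})Nx}{cD}}=O(Nx^{1/4}).$$

Once an agent has bought $D$ links of any kind, all its sales are heavy. Cutting its later purchases in the same way gives at most $N+L_{\rm heavy}$ runs over all agents. By (2) with $y=1$,

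$$L(T)\le ND+\sqrt{2(N+L_{\rm heavy})Nx}=O(Nx^{5/8}).\qquad\blacksquare$$

**Corollary (the winners take all).** *Consider active play with random joining and $M(t)=O(N(t))$. Almost surely,*

$$\frac1T\sum_{t\le T}K(t)=O(T^{5/8})=O\big(N(T)^{5/8}\big).$$

*Proof.* Let $\xi_t$ be the indicator of a joining step. Activity and Theorem 1 give

$$\sum_{t\le T}\xi_tK(t)\le L(T)=O(T^{13/8}).$$

The terms $(\xi_t-p)K(t)$ are martingale differences bounded by $m+T$. By Azuma's inequality their sum exceeds $T^{13/8}$ in absolute value with probability $\exp(-\Omega(T^{1/4}))$. The Borel–Cantelli lemma and $N(T)\sim pT$ finish the proof. ∎

By Markov's inequality, for each $\varepsilon>0$ we have $K(t)\le t^{5/8+\varepsilon}$ outside a set of steps of density zero. Every other agent holds exactly one unit. With the original endowment of 1000 units, this vanishing minority owns at least 99.9% of all resources.

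## Varying the buying strategy

We now show that no smaller exponent is valid for all active plays. The construction arranges for all three estimates in the proof of Theorem 1 to be nearly tight at once.

**Theorem 2.** *For all $c,\theta>0$ and infinitely many $T$, there is an active play with one initial agent, a newcomer in every step and all endowments equal to 1 or 2, such that*

$$\frac1T\sum_{t\le T}K(t)\ge \frac{T^{5/8}}{(\log T)^5}.$$

*Proof.* Let $q$ be a large power of two, and put

$$\lambda=\log_2q,\qquad Z=q^5,\qquad P=q^7,\qquad n=q^8.$$

Implied constants depend only on $c$ and $\theta$. Apart from donors, all agents bring one unit.

**Preparation.** First let $O(n\lambda)$ agents join, to supply all the fresh agents used below. Choose a power of two $z_0\ge2$ such that for every $z\ge z_0$ some $k=O(\sqrt z)$ has $\lceil c(k+\theta k^2)\rceil\in[z,3z/2]$.

For each $z=z_0,2z_0,\dots,P$ build two waves of the corresponding height. Build a further pair for $z=Z$, and a single wave of height $q^4$. This takes $O(n)$ steps, during which completed waves keep running. Then cross every pair for $2n$ steps and retain its agents $U_1,\dots,U_n$.

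We obtain classes $A_z$ of *nominal price* $z$, and a further class $H$ of nominal price $Z$. Let $A_1$ consist of $n$ fresh agents, with nominal price 1. Each class has $n$ members holding one unit each. The agents with whom they have traded will never trade again. There remain $O(q^4)$ solvent agents, each holding at most $q^4+1$. Their total spare money is at least $n/2$ and is $O(n)$.

**The main phase.** A *job* is a maximal period during which an agent is solvent. In every step, each solvent agent, holding $W$ say, follows the first applicable rule.

1. A member of $H$ with $W\le q^3$ buys from $A_1$.
2. A member of $A_P$ with $4Z\le W\le q^6$ buys from $H$.
3. The agent buys from $A_z$ for the largest $z\in\{z_0,2z_0,\dots,P\}$ with $4z\le W$, or from $A_1$ if there is no such $z$.

Each purchase from $A_P$ or $H$ goes to a separate seller. The buyers from any other class $A_z$ are divided into *full batches* of $4P/z$ buyers and at most one short batch, and each batch goes to a separate seller.

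A seller must not be solvent, must not already link to any of its buyers, and must not have used up the following quota of jobs.

| Class | Quota |
|---|---|
| $A_z$ with $z\le q^6$ | $1$ |
| $A_z$ with $q^6<z<P$ | $z/q^6$ |
| $A_P$ | $\lfloor q/\lambda\rfloor$ |
| $H$ | $\lfloor q^2/\lambda^2\rfloor$ |

Let $J$ count the purchases from $A_P$. We stop when $J\ge J^*:=qn/\lambda^3$, or after $n/4$ steps if that is earlier. Since $J$ rises by $O(n/P)=O(q)$ per step, we always have $J\le2J^*$.

We show by induction on the steps that sellers can be found and charge at most twice their nominal price. This makes all the prescribed purchases affordable. The following estimates use the inductive hypothesis for the steps already played.

**Jobs.** Every job starts with at most $8P+1$ units. A purchase under rule 3 with $z>1$ costs between $W/9$ and $W/2$. Hence rule 3 accounts for $O(\lambda)$ purchases per job, and for $O(1)$ from each class.

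A complete job in $A_P$ first meets rule 2 holding more than $q^6/2$, so it makes between $q/5$ and $q$ purchases from $H$. A complete job in $H$ makes between $q^3/3$ and $q^3$ purchases from $A_1$, and buys only from classes $A_z$ with $z\le Z$. All jobs last $O(q^3)$ steps.

There are at most $qJ$ jobs in $H$. The seller of a full batch makes its first purchase from $A_P$, so there are at most $J+O(q)$ full batches. There are $O(n\lambda)$ short batches. The number of jobs outside $H$ is thus $O(J+n\lambda)=O(J^*)$.

**Prices.** The quotas give the following bounds on degrees.

| Class | Degree |
|---|---|
| $A_1$ | $O(\lambda)$ |
| $A_z$ with $z\le Z$ | $O(\sqrt Z)$ |
| any $A_z$ | $O(\sqrt P)$ |
| $H$ | $O(Z/\lambda^2)$ |

An agent with quota 1 sells at its prepared price. For the others, the total increase in gain rank during the main phase is at most

$$\begin{aligned}
(z/q^6)\,O(\lambda\sqrt P)&=o(z) &&\text{in } A_z,\ q^6<z<P,\\
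(q/\lambda)\,O(\lambda\sqrt P+qZ/\lambda^2)&=o(P)&&\text{in } A_P,\\
(q^2/\lambda^2)\,O(\lambda\sqrt Z+q^3\lambda)&=o(Z)&&\text{in } H.
\end{aligned}$$

So sellers charge at most twice their nominal price.

**Supply of sellers.** The number of purchases from $A_z$ is $O(J^*)$ if $z>Z$, is $O(qJ^*)$ if $1<z\le Z$, and is $O(q^4J^*)$ if $z=1$. Dividing by the batch size and the quota shows that full batches account for $O(n/\lambda^3)$ exhausted quotas in each $A_z$ with $z<P$. Short batches account for at most $n/4$. In $A_P$ and $H$ the numbers of exhausted quotas are $O(n/\lambda^2)$ and $O(n/\lambda)$.

In a class with quota 1, any unused member can serve. In the other classes each job starts with at least $Z$ spare units, so $O(q^3)$ jobs start per step. Hence $O(q^6)$ members are solvent or already chosen in the current step. A seller in these classes has at most $4q$ buyers, each of degree $O(Z)$, which excludes another $O(q^6)$ members. As $q^6=o(n)$, a seller is always available. This completes the induction.

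**Counting links.** The sum of $W$ over the steps of a job is $O(q^6)$ in $H$ and $O(P)$ elsewhere. If the phase lasts $n/4$ steps, summing the spare money over these steps gives

$$n^2/8\le O(q^6)\,qJ+O(P)(J+n\lambda).$$

Then $J=\Omega(qn)$, which exceeds $J^*$. So in either case the phase ends with $J\ge J^*$.

Only $O(q^6)$ jobs in $A_P$ and $H$ are unfinished at the end. Therefore $\Omega(qJ^*)$ jobs in $H$ are completed, and

$$L(T)=\Omega(q^4J^*)=\Omega(n^{13/8}/\lambda^3).$$

Every purchase except a donation is made by a solvent incumbent, so $\sum_{t\le T}K(t)\ge L(T)-T$. Since $n\le T=O(n\lambda)$, the average of $K(t)$ is $\Omega(T^{5/8}/\lambda^{37/8})$. The theorem follows for large $q$. ∎

## The fate of the initial agents

In the simulations the winners were the agents who came first. We show that this advantage does not last. Let $\sigma_i(r)$ be the average of the share $W_i(t)/M(t)$ over the *epoch* $2^{r-1}<t\le2^r$, counting the share as zero before $i$ joins.

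**Theorem 3.** *Consider greedy play with random joining and endowments between 2 and a constant $w$. Almost surely every agent $i$ satisfies*

$$\frac1n\sum_{r\le n}\sigma_i(r)\longrightarrow0 .$$

*In particular, the joint share of any fixed finite set of agents has lower limit zero.*

The reason is that a rich greedy agent buys so much gain rank that nobody can afford its link.

**Lemma.** *Under these assumptions, fix $\delta,\varepsilon,B>0$. Almost surely, for all large $T$, any agent $i$ that holds at least $\delta T$ in at least $\varepsilon T$ of the first $T$ steps has $\sum_{j\to i}d_j>BT$ in step $2T$.*

*Proof.* Suppose not. Let $G$ consist of $i$ and the agents linking to it in step $2T$. Writing $d_j^*=d_j(2T)$, we have

$$\sum_{j\in G}d_j^*\le B_1T,\qquad B_1=B+2.$$

We use three facts.

(a) An agent holding at least $2^h$ makes at least $h$ purchases by the end of the next $h$ joining steps. Indeed, each purchase at most halves its resources.

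(b) For fixed $h$ and large $T$, agent $i$ pays $2^h$ or more in at most $B_1T/h$ of the first $3T/2$ steps. Indeed, the sellers are distinct elements of $G$, and have $d_j^*\ge h$ by (a).

(c) If, in a step before $2T$, agent $i$ holds at least $2X$ and does not pay $Y$ or more, then every agent priced in $[Y,X]$ belongs to $G$. This is the greedy rule.

**Constants.** Put

$$h=\lceil8B_1/\varepsilon\rceil,\quad Y=2^h,\quad y_0=\lceil Y/c\rceil,\quad B_2=B_1+3y_0,\quad \eta=\frac{\varepsilon p}{4(2c+6)},\quad \nu=\lceil B_1/\eta\rceil .$$

Choose integers $y_1,\dots,y_\nu$ successively so that

$$y_r\ge2y_{r-1},\qquad (cy_r-1-w)\,\eta/B_2\ge2^{2y_{r-1}}. \tag{3}$$

Divide time into blocks of $R$ steps. Call a block *thin* if it has fewer than $pR/2$ joining steps. Take $R$ so large that $pR/2\ge(c+2)y_\nu$ and the limiting fraction of thin blocks is below $\varepsilon/100$. Finally choose an integer $h'\ge32B_1R/\varepsilon$ with $Y':=2^{h'}\ge cy_\nu$, and put $X=\delta2^{-5R-1}T$.

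**Jumps.** Say that agent $j$ *jumps* if its price passes from below $Y'$ to above $X$ in one step. In one step its gain rank rises by at most $\theta d_j+1+\theta(d_u+1)$, where $u$ is the agent it buys from. Here $cd_j<Y'$ and $cd_u\le W_j/2$, so a jump requires $W_j=\Omega(T)$.

All the previous sales of $j$ were at prices below $Y'$, so it has sold $\Omega(T)$ links. An agent jumps at most once. Theorem 1 therefore allows only $O(T^{5/8})$ jumps in the first $2T$ steps.

**Stretches.** Consider five consecutive blocks $I_0,\dots,I_4$ such that $i$ holds at least $\delta T$ in some step $t\le T$ of $I_0$. There are at least $\varepsilon T/R$ such *stretches*, and $i$ holds at least $2X$ throughout $I_1,\dots,I_4$. Discard a stretch if:

- one of $I_1,I_2,I_3$ is thin;
- $i$ pays at least $Y$ in every step of $I_4$;
- $i$ pays at least $Y'$ in some step of $I_1,\dots,I_4$; or
- some agent jumps during $I_1,\dots,I_4$.

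By (b) and the choice of constants, at least $\varepsilon T/(2R)$ stretches remain. Call the joining steps of their blocks $I_2$ *test steps*. There are at least $\varepsilon pT/4$ test steps.

The *members* of a remaining stretch are the agents priced below $Y'$ at the start of $I_1$, together with those who join later in the stretch. We claim that

$$\text{a member with degree at least } y_0 \text{ at the end of } I_3 \text{ belongs to } G. \tag{4}$$

Take a step of $I_4$ in which $i$ does not pay $Y$ or more. The member's price is then at least $Y$. If it is at most $X$, apply (c). Otherwise, as there are no jumps, the price lay in $[Y',X]$ in an earlier step of $I_1,\dots,I_4$, and (c) applies with $Y'$. This proves (4).

**Counting test steps.** The sums $\sum_{j\in G}(\min\{d_j^*,y_r\}-y_{r-1})_+$, for $r=1,\dots,\nu$, add up to at most $B_1T$. Choose $r$ for which the sum is at most $\eta T$. Put $y=y_r$ and $G'=\{j\in G:d_j^*\ge2y_{r-1}\}$. Then

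$$\sum_{j\in G'}\min\{d_j^*,y\}\le2\eta T. \tag{5}$$

For a test step $t$, let $t'$ be the first of the last $\lceil cy\rceil$ joining steps up to and including $t$. It lies in $I_1\cup I_2$. There are three cases.

*Case 1: some member reaches degree $y$ in steps $t',\dots,t-1$.* By (4) it belongs to $G'$. By (5) there are at most $2\eta T/y$ such agents, and each accounts for at most $\lceil cy\rceil$ test steps. This case covers at most $2(c+1)\eta T$ test steps.

*Case 2: more than $B_2/\eta$ incumbent members are solvent in step $t$.* Each of them buys a link in that step. By (4), each belongs to $G$ or has degree below $y_0$. Since $N(2T)\le3T$, there are at most $B_2T$ such purchases altogether. This case covers at most $\eta T$ test steps.

*Case 3: neither of the above.* Call a member *light* if its degree is below $y$. From $t'$ to $t$ no agent ceases to be light, and every agent that is not a light member charges at least $cy$.

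We claim that the light members hold at least $cy-1$ spare units in step $t$. If none of them pays an agent outside their group during this period, their spare money grows by at least one with each of the $\lceil cy\rceil$ newcomers. Otherwise, the last such payment leaves its payer with at least $cy$, and the group's total does not fall afterwards. This proves the claim.

The newcomer holds at most $w$. So by (3), some light incumbent member holds at least $2^{2y_{r-1}}$. By (a) and (4) it belongs to $G'$, and in step $t$ it buys a link while its degree is below $y$. By (5), this case covers at most $2\eta T$ test steps.

In total there are at most $(2c+5)\eta T<\varepsilon pT/4$ test steps, a contradiction. ∎

*Proof of Theorem 3.* Almost surely $pt\le M(t)\le2wt$ for large $t$. Fix $\delta>0$ and an integer $u$. Suppose that $\sigma_i(r)\ge2\delta$ for a large $r$, and put $T=2^r$. Then $i$ holds at least $\delta pT/2$ in at least $\delta T/2$ of the first $T$ steps.

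Apply the lemma with $B=w2^u/(c\theta)$. From step $2T$ onwards the price of $i$ exceeds $w2^uT\ge M(2^uT)/2$, so it sells nothing in steps $2T,\dots,2^uT$. For $2\le v\le u$ it follows that

$$\sigma_i(r+v)\le\frac{M(2T)}{M(2^{v-1}T)}\le\frac{8w}{p2^v}.$$

This is below $2\delta$ once $v\ge v_0$, where $v_0\ge2$ does not depend on $u$. So among any $u$ consecutive late epochs, at most $v_0$ have $\sigma_i\ge2\delta$. The upper limit of the averages is at most $2\delta+v_0/u$. Let $u\to\infty$ and then $\delta\to0$. The last assertion follows by adding the shares. ∎

## Varying the minimum price

The minimum price is a single unit, but the outcome can depend on it.

**Theorem 4.** *Let $\pi_i=\lceil cg_i\rceil$, so that a link of zero gain rank is free. Consider greedy play with endowments at most $w$ and $N(t)\to\infty$.*

*(i) Every agent makes only finitely many sales, so its share is $O(1/N(t))$.*

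*(ii) Choose a positive integer $a_0$ such that $c\theta a(a-1)>w(a+m+1)$ for all $a\ge a_0$. If each joining step is preceded by at least $(a_0+m)^2+1$ steps without joining, then no agent ever holds more than $w(a_0+m)$.*

*Proof.* Let the *age* $a_j$ of agent $j$ be the number of agents that joined after it and before the current step. Every incumbent buys a link in every joining step, since the newcomer's link is free. Hence $d_j\ge a_j$.

Apart from the initial agents, which are the oldest, agents that joined before the current step have distinct ages. So $j$ has links from $a_j$ agents whose degrees are at least $0,1,\dots,a_j-1$. Therefore

$$\pi_j\ge c\theta\,a_j(a_j-1)/2. \tag{6}$$

For fixed $j$ we have $a_j=N(t)-O(1)$, while $M(t)\le wN(t)$. Its link eventually becomes unaffordable for good, which proves (i).

For (ii), we show by induction that in each joining step every incumbent takes the newcomer's free link. While this holds, the buyer in any other purchase joined no earlier than the seller. So agent $j$, together with those who joined no earlier than it, holds at most the endowments of this group. These total at most $w(a_j+m+1)$.

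By (6), the seller in such a purchase has age below $a_0$, and then so does the buyer. In a period without joining, all purchases therefore take place among at most $a_0+m$ agents, and there are at most $(a_0+m)^2$ of them. Some step before the next joining step thus has no purchase, after which the state is unchanged. When the newcomer arrives, its link is the only one that an incumbent can buy. This completes the induction.

An agent receives money only while its age is below $a_0$. During that time its group holds at most $w(a_0+m)$, which proves (ii). ∎

In case (ii), any $o(N)$ agents hold a vanishing share of the money. Now let the newcomers arrive at regular intervals of the same length, but restore the minimum price. By Theorem 1, all the spare money is then held by $O(N^{5/8})$ agents on average over the joining steps.

## Comparison with the simulation results

The main conclusion of Galitsky and Levene holds, and it depends neither on the joining rate nor on a preference for expensive links. Three of their other observations do not persist as the market grows with bounded endowments.

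- **The power law.** Along a set of steps of density one, the resources of a randomly chosen agent converge in distribution to a single unit. The limiting law is therefore not a power law.
- **The benefit of fast joining.** An agent in profit must be solvent. So for every $p>0$ the time-averaged fraction of agents in profit is $O(N^{-3/8})$.
- **The advantage of the initial agents.** By Theorem 3 they cannot keep any fixed positive share.

These are statements about large markets. They do not conflict with observations of 100 agents.

## Concluding Remarks

We have determined the worst-case number of solvent agents in an active link market up to logarithmic factors. The play attaining the bound is coordinated rather than greedy. We have not determined the exponent for the greedy rule itself, which is at most $5/8$, nor the distribution of resources among the winners.

The original simulation also gave latecomers a small bonus proportional to their joining time. Theorem 1 allows arbitrary endowments, and shows that the solvent agents are a vanishing fraction whenever $T=O(N)$ and $M=o(N^{8/5})$. A bonus that grows linearly for ever lies outside this range. The distribution of resources with free links and fast joining also remains open.
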